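# Synthesizing Maximally Permissive Strategy Templates for Parity Games, Whenever They Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strategy templates describe sets of winning strategies by local conditions on edges. Anand, Nayak and Schmuck compute a conflict-free winning template for a parity game in time $O(n^{d+O(1)})$, without a guarantee on its permissiveness. We compute a template that retains all strategies of theirs and captures *every* winning strategy whenever some conflict-free template does, as happens in all Büchi games. Among the templates that retain its strategies, none is strictly more adaptable to faults and new objectives. Our algorithm makes $O(n^2)$ calls to a parity game solver, and with the recent polynomial-time solvers it runs in polynomial time. We also settle the natural stronger goal: a template whose set of strategies cannot be enlarged is computable in polynomial time if and only if P = NP.

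## 1 Introduction

Controllers for cyber-physical systems are often obtained as winning strategies in a parity game against the environment. A single strategy is brittle, since one new requirement or one broken actuator can invalidate it. Anand, Nayak and Schmuck [4] therefore compute a *strategy template*, which describes many winning strategies through unsafe edges, co-live edges and live-groups. Their main theorem yields a winning template in time $O(n^{d+O(1)})$ for a game with $n$ vertices and priorities up to $d$. This template is *conflict-free*, so the controller can follow it by local choices. However, it loses winning strategies already in Büchi games.

This paper improves both the running time and the template. In polynomial time, we compute a conflict-free winning template with at most one live-group per vertex and the following properties (Theorem 3).

- It retains every strategy of the template of [4].
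- It captures all winning strategies whenever some conflict-free template does. In the other games, it keeps all plays won through a given vertex, for a set of vertices that cannot be enlarged without losing a strategy.
- It cannot be made strictly more adaptable to faults and further templates without losing a strategy.

Two results lead to this theorem. The first is a normal form for winning templates (Theorem 1). The second decides, by solving one parity game, whether a prescribed list of plays can be kept by some template (Theorem 2).

Our template need not have an inclusion-maximal set of strategies. We prove that such a template can be found in polynomial time if and only if P = NP, with hardness already for co-Büchi games (Theorem 4). For *incremental synthesis*, we add a new objective to an existing template on the largest region where this is possible (Corollary 1). All results are theoretical, and we report no experiments.

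**Illustrative Example.** Consider the game of [4, Example 2]. Player 0 owns $a$ and $d$, Player 1 owns $b$, and the edges are $aa,ab,ad,ba,bd,da,db$. The objective is to visit $d$ infinitely often. The template of [4] is the live-group $\{ad\}$: if $a$ recurs, then the edge $ad$ must recur. This excludes the winning play $(abd)^\omega$.

Now take the live-group $\{ad,da,db\}$. It makes the same demand at $a$ and no demand at $d$, since it contains all edges leaving $d$. Yet it is satisfied by exactly the winning plays. Our normal form applies this device with a separate priority threshold for each vertex. The main task is to choose the thresholds and the co-live edges together.

**Related work.** The template class goes back to [2]. It has been extended to stochastic [16], quantitative [3] and concurrent games [1], and Phalakarn et al. [16] compare templates by their languages. We know of no earlier algorithm for parity games that guarantees any optimality within this class. Bernet et al. [5] subsume all positional winning strategies by a strategy with memory. Klein et al. [14] capture all winning strategies in a richer formalism.

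Parity games were solved in quasi-polynomial time by Calude et al. [6], and in polynomial time in 2026; see [15] and Comin [8]. A solver alone gives only the template of a single strategy, with all other edges forbidden.

We borrow several techniques. Lemmas 2 and 4 adapt the component decomposition of Emerson and Lei [11]. The auxiliary game of Theorem 2 adapts the gadget of Chatterjee, Jurdziński and Henzinger [7] for stochastic games. The pruned recursion of Lemma 3 is close to the strategy decompositions of [9]. The hardness proof of Theorem 4 builds on paths avoiding forbidden pairs [13].

## 2 Preliminaries

**Notation.** We write $[a;b]$ for $\{a,\dots,b\}$. For a set $X$ of edges, $X(v)$ consists of its edges with source $v$, and $\mathit{src}(X)$ is its set of sources.

**Parity Games.** A game graph $G=(V=V^0\uplus V^1,E)$ has $n$ vertices and $m$ edges, and every vertex has a successor. The edges with source in $V^0$ form the set $E^0$, and $U^0$ abbreviates $U\cap V^0$. Given priorities $\mathbb P:V\to[0;d]$, where we may assume $d\le n$, Player 0 wins a play if the largest recurring priority is even. We write $W$ for the winning region of Player 0. Parity games are positionally determined [10].

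**Solvers.** A *solver* returns $W$ and a positional strategy that wins from all of $W$. The preprint [8, Theorem 1] gives a deterministic solver using $O(m+n^{166})$ arithmetic operations on numbers of polynomial length. Our polynomial bounds for algorithms that call a solver rest on this result. With [6] in its place, they become quasi-polynomial.

**Limit Sets.** A *limit set* is a nonempty, strongly connected set $F$ of edges. These are exactly the sets of recurring edges of plays. The largest priority visited by $F$ is $\mathrm{top}(F)$. We call $F$ *good* if $\mathrm{top}(F)$ is even, and *bad* otherwise.

**Strategy Templates.** A template $\Psi=(S,D,\mathcal H)$ consists of *unsafe* edges $S\subseteq E^0$, *co-live* edges $D\subseteq E^0$ and a family $\mathcal H$ of *live-groups* $H\subseteq E$. It stands for the formula
$$\Box\neg S\;\wedge\;\Diamond\Box\neg D\;\wedge\;\bigwedge_{H\in\mathcal H}\big(\Box\Diamond\,\mathit{src}(H)\Rightarrow\Box\Diamond H\big).$$
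A template makes no demand on Player 1: if $v\in V^1$ is a source of $H$, then $E(v)\subseteq H$ (see also Remark 1). The conjunction of two templates is their componentwise union.

Edges outside $S\cup D$ are *allowed*. The template *admits* a limit set $F$ if $F$ consists of allowed edges and meets every live-group one of whose sources it visits. Thus a play satisfies $\Psi$ exactly when it avoids $S$ and its limit set is admitted.

A strategy *follows* $\Psi$ if all its plays satisfy $\Psi$, and $\Psi$ is *winning* if all strategies following it are winning. Both notions refer to plays that start in $W$.

**Conflicts.** A *support* of $\Psi$ at $v\in V^0$ is a nonempty set of allowed edges from $v$ that meets every live-group with source $v$. Let $\mathrm{Supp}_v(\Psi)$ be the set of these supports. The template is *conflict-free at $v$* if it has a support at $v$, and *conflict-free* if this holds for all $v\in V^0$. This is [4, Definition 1]. Two templates are *compatible on $U$* if their conjunction is conflict-free at all vertices of $U^0$.

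We call $\Psi$ *valid on $U\subseteq V$* if

- (V1) every edge leaving $U$ is unsafe;
- (V2) $\Psi$ is conflict-free at all vertices of $U^0$;
- (V3) $\Psi$ admits no bad limit set inside $U$.

In that case every play from $U$ that satisfies $\Psi$ is winning. Player 0 can follow $\Psi$ from $U$ by cycling through the allowed edges at each vertex, so $U\subseteq W$. A template is *valid* if it is valid on $W$.

**Comparing Templates.** Let $\Psi$ and $\Psi'$ be valid.

- $\Psi'$ is *at least as permissive* as $\Psi$ if every strategy following $\Psi$ follows $\Psi'$.
- $\Psi$ is *maximally permissive* if every winning strategy follows it.
- $\Psi'$ is *at least as adaptable* as $\Psi$ if every template compatible with $\Psi$ on $W$ is compatible with $\Psi'$ on $W$.

Compatibility is the test by which [4] decides whether a new objective or a set of faulty edges can be handled without recomputation.

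**Lemma 1.** *Every conflict-free winning template is valid. For valid $\Psi$ and $\Psi'$, the following hold.*

*(a) If $\Psi'$ is at least as permissive as $\Psi$, it admits every limit set inside $W$ that $\Psi$ admits. The converse holds if no edge inside $W$ is unsafe in $\Psi'$.*

*(b) If $\Psi$ is maximally permissive, it admits every good limit set inside $W$. The converse holds if no edge inside $W$ is unsafe in $\Psi$.*

*(c) $\Psi'$ is at least as adaptable as $\Psi$ if and only if $\mathrm{Supp}_v(\Psi)\subseteq\mathrm{Supp}_v(\Psi')$ for all $v\in W^0$.*

For a fixed set $U$, by default $W$, let $\mathrm{Max}_p(\Psi)$ consist of the inclusion-maximal sets among the admitted limit sets inside $U$ with top at most $p$.

**Lemma 2.** *The family $\mathrm{Max}_p(\Psi)$ can be computed, and validity on $U$ can be tested, in polynomial time.*

## 3 Computation of Permissive Strategy Templates

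We first reduce all templates to one simple shape (Section 3.1). We then show how to find a template that keeps prescribed plays (Section 3.2), and derive the main theorem (Section 3.3). The proofs, including those of Lemmas 1 and 2, are in Appendix A.

### 3.1 Graded Templates

Let $\top$ be the least even number above $d$, and let $U$ be a set that Player 1 cannot leave. Take sets $L\subseteq K$ of Player 0 edges inside $U$, with $L(v)\ne\emptyset$ for all $v\in U^0$. Take also an even *threshold* $\lambda(v)\in[0;\top]$ for each $v\in U^0$.

In the *graded template* $\Psi[K,L,\lambda]$, the edges leaving $U$ are unsafe, and the Player 0 edges inside $U$ that are not in $K$ are co-live. Each $v\in U^0$ has one live-group,
$$H_v=L(v)\;\cup\bigcup_{u\in U,\ \mathbb P(u)\ge\lambda(v)}E(u).$$
A limit set that visits one of the vertices $u$ in this union meets $H_v$ automatically. Hence a limit set $F$ inside $U$ is admitted if and only if
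$$F\cap E^0\subseteq K,\quad\text{and each }v\in U^0\text{ visited by }F\text{ has }F\cap L(v)\ne\emptyset\text{ or }\mathrm{top}(F)\ge\lambda(v).\tag{1}$$
Moreover, for all $v\in U^0$,
$$B_v(K,L):=\{X\subseteq K(v)\mid X\cap L(v)\neq\emptyset\}\ \subseteq\ \mathrm{Supp}_v(\Psi[K,L,\lambda]).\tag{2}$$
So graded templates are conflict-free and satisfy (V1).

For a family $\mathcal A$ of good limit sets, let $\lambda_{\mathcal A}(v)$ be the least top of a member that visits $v$, or $\top$ if there is none. We say that $\mathcal A$ *covers* a limit set $F$ if each edge of $F$ lies in a member $A$ with $\mathrm{top}(A)\le\mathrm{top}(F)$. If the members lie inside $U$ and $K$ contains their Player 0 edges, then by (1),
$$\Psi[K,L,\lambda_{\mathcal A}]\text{ admits every limit set covered by }\mathcal A.\tag{3}$$

**Theorem 1.** *Let $\Psi$ be valid on $U$, and let $K$ be its set of allowed Player 0 edges inside $U$. One can compute in polynomial time a set $L\subseteq K$ such that*

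*(a) $\mathrm{Supp}_v(\Psi)\subseteq B_v(K,L)$ for all $v\in U^0$, and*

*(b) $\Psi[K,L,\lambda_{\mathcal A}]$ is valid on $U$ for every family $\mathcal A$ of limit sets inside $U$ that $\Psi$ admits.*

Take $U=W$ and let $\mathcal A$ contain all admitted limit sets inside $W$. We see that for every valid template, however large, some valid graded template is at least as permissive and at least as adaptable.

*Remark 1.* Some later papers, such as [16], allow only Player 0 edges in live-groups. Those templates belong to our class, and our hardness proofs apply to them unchanged. Graded templates have that form when all thresholds are $\top$. They also have it when all Player 1 vertices have priority 0, once the vacuous groups with $\lambda(v)=0$ are dropped. The latter can be arranged in any game by moving the priority of each Player 1 vertex to a fresh Player 0 predecessor with a single outgoing edge.

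### 3.2 Templates with Prescribed Plays

Let $\mathcal A$ be a list of good limit sets, and let $\Theta$ be a template. A set $U$ *realizes* $(\mathcal A,\Theta)$ if all members of $\mathcal A$ lie inside $U$ and some template is valid on $U$, admits all members of $\mathcal A$, and is compatible with $\Theta$ on $U$.

**Theorem 2.** *With one solver call and polynomial further time, one can decide whether some set realizes $(\mathcal A,\Theta)$. If so, there is a largest such set. The algorithm returns it with a witnessing template $\Psi[K,L,\lambda_{\mathcal A}]$, where $K$ contains all Player 0 edges of the members of $\mathcal A$.*

The solver is applied to the following game $\mathcal G^*$. For $v\in V^0$, let $N_v$ be the set of edges from $v$ that $\Theta$ allows. The *menus* of $v$ are

- the set $N_v$;
- the set $N_v\cap H$, for each live-group $H$ of $\Theta$ with source $v$;
- the set $\{e\}$, for each $e\in E(v)$ that lies in a member of $\mathcal A$.

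The template we seek must allow an edge from each menu. In $\mathcal G^*$, all vertices of $V$ keep their priorities and belong to Player 1. Those in $V^1$ keep their edges. A move from $v\in V^0$ is replaced by three steps.

1. Player 1 *announces* an odd $q\in[1;\top+1]$ by moving to a Player 0 vertex $(v,q)$.
2. Player 0 may *yield*, by moving to a Player 1 vertex of priority $q-1$ whose successors are the vertices $[v,M]$ for all menus $M$ of $v$. If $q<\lambda_{\mathcal A}(v)$, Player 0 may instead *insist*, by moving to a vertex of priority $q$ whose only successor is $[v,N_v]$.
3. At $[v,M]$, Player 0 selects an edge $(v,w)\in M$ and moves to $w$. If $M=\emptyset$, then $[v,M]$ is a sink that Player 0 loses.

All other new vertices have priority 0. Intuitively, Player 1 claims to have an admitted bad limit set with top $q$. By (1), the live-group of $v$ can refute this claim only if $q<\lambda_{\mathcal A}(v)$. Insisting invokes that live-group, and it costs the odd priority $q$.

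### 3.3 Parity Games

Let $\Psi_Z$ be the template that [4, Algorithm 3] computes along Zielonka's recursion. It is winning and conflict-free [4, Theorem 4 and Proposition 1]. We read their procedure ReachTemplate as running in the current subgame, forming each group from the newly attracted Player 0 vertices, and stopping when the attractor is exhausted. Our arguments use only the shape of the recursion and the validity of $\Psi_Z$.

**Lemma 3.** *$\Psi_Z$ can be computed with $O(n^2)$ solver calls on subgames and polynomial further time.*

Let $u\in W$ have even priority. A template is *lossless at $u$* if it admits every limit set inside $W$ that visits $u$ and has top $\mathbb P(u)$. Let $C_u$ be the edge set of the strongly connected component of $u$ in the subgraph induced by the vertices of $W$ of priority at most $\mathbb P(u)$. If $C_u$ is nonempty, it is the largest of these limit sets and covers all of them. Below, $\emptyset$ also denotes the template without constraints.

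**Algorithm 1** PermissiveTemplate$(G,\mathbb P)$

1. Compute $W$ and $\Psi_Z$, and set $\mathcal A\gets\bigcup_{p}\mathrm{Max}_p(\Psi_Z)$.
2. For each $u\in W$ of even priority with $C_u\neq\emptyset$: if $W$ realizes $(\mathcal A\cup\{C_u\},\emptyset)$, add $C_u$ to $\mathcal A$.
3. Let $\Psi[K,L,\lambda]$ be the template of Theorem 2 for $(\mathcal A,\emptyset)$.
4. For each Player 0 edge $e$ inside $W$: if $\Psi[K\cup\{e\},L\cup\{e\},\lambda]$ is valid, add $e$ to $K$ and $L$. Otherwise, if $\Psi[K\cup\{e\},L,\lambda]$ is valid, add $e$ to $K$.
5. Return $\Psi[K,L,\lambda]$.

**Theorem 3.** *For every parity game, Algorithm 1 returns a conflict-free winning strategy template $\Psi$ with at most $|V^0|$ live-groups and the following properties.*

*(i) $\Psi$ is at least as permissive as $\Psi_Z$.*

*(ii) If some conflict-free winning template is maximally permissive, then so is $\Psi$. This is the case in every Büchi game.*

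*(iii) If a valid template $\Psi'$ is at least as permissive as $\Psi$, then it is lossless at the same vertices as $\Psi$, and it is not strictly more adaptable.*

*The algorithm makes $O(n^2)$ solver calls, on games with $O(nd+m)$ vertices and priorities at most $d+2$, and otherwise takes polynomial time. Hence it runs in polynomial time.*

*Example 1.* The gain over $\Psi_Z$ can be exponential. In a Büchi game, let the goal $t$ be a Player 1 vertex with edges to Player 0 vertices $a_1,\dots,a_k$. Each $a_i$ has edges to $t$ and to a Player 1 vertex $b$. The vertex $b$ has edges to $t$ and to a Player 0 vertex $c$, which has a self-loop and an edge to $t$.

All $2^k$ positional strategies that move from $c$ to $t$ are winning, so all of them follow our template. The template $\Psi_Z$ has the live-group $\{a_1t,\dots,a_kt,ct\}$, which the plays $(ta_ib)^\omega$ violate. Only one of the $2^k$ strategies follows it.

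## 4 Limits of Permissiveness

The hypothesis of Theorem 3(ii) cannot be removed.

*Example 2.* Let $a,b,c$ be Player 0 vertices with priorities $0,1,2$ and edges $aa,ab,ba,ac,ca$. Making $ab$ co-live gives a valid template that keeps $a^\omega$. The live-group $\{ac\}$ gives one that keeps $(abac)^\omega$.

No valid template keeps both plays. Otherwise Theorem 1 would give a valid graded template with $ab\in K$, $\lambda(a)=0$ and $L(b)=\{ba\}$. By (1), it would admit the bad set $\{ab,ba\}$.

The best one can ask for in general is thus an *optimal* template: a valid template such that no valid template is strictly more permissive. Optimal templates always exist, but they are hard to find. The proof is in Appendix B.

**Theorem 4.** *An optimal template for a given parity game can be computed in polynomial time if and only if* P = NP. *The problem is NP-hard already for co-Büchi games. Unless* NP = RP, *it has no polynomial-time algorithm even for co-Büchi games in which one valid template is at least as permissive as all others.*

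By the last statement, Theorem 3(ii) does not extend from templates that capture all winning strategies to templates that merely contain all other valid templates, unless NP = RP.

## 5 Applications of Graded Templates

We return to the two applications studied in [4]. The proofs are in Appendix C.

### 5.1 Incremental Synthesis

When a new objective arrives, [4] computes its template without regard to the existing one and then checks for conflicts. A conflict can occur although a compatible template exists. In [4, Example 4], this leads to an empty result on a game that is won everywhere. Theorem 2 avoids such conflicts.

**Corollary 1.** *Let $\Theta$ be valid on $U_0$ for each of the parity objectives $\Phi_1,\dots,\Phi_k$, and let $\Phi_{k+1}$ be a further parity objective. There is a largest set $U\subseteq U_0$ on which some template $\Theta\wedge\Psi$ is valid for all $k+1$ objectives. Both $U$ and $\Psi$ can be computed with one solver call and polynomial further time.*

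This completeness is relative to $\Theta$, so $U$ can be smaller than the winning region of the conjunction. Optimizing over $\Theta$ as well is intractable.

**Proposition 1.** *Given two parity objectives with priorities in $\{0,1,2\}$, it is NP-hard to decide whether some template is valid for both on a nonempty set.*

### 5.2 Fault-Tolerant Control

A template tolerates a set of faulty edges if it is compatible with the template that declares them unsafe. If only adaptability matters, the condition on permissiveness in Theorem 3(iii) can be dropped.

**Corollary 2.** *From any valid template $\Psi_0$ one can compute, in polynomial time and without a solver, a valid template $\Psi$ that is at least as adaptable as $\Psi_0$ and such that no valid template is strictly more adaptable than $\Psi$.*

## References

1. Anand, A., Baier, C., Chau, C., Klüppelholz, S., Mirzaei, A., Nayak, S.P., Schmuck, A.-K.: Concurrent permissive strategy templates. arXiv:2601.13500 (2026)
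2. Anand, A., Mallik, K., Nayak, S.P., Schmuck, A.-K.: Computing adequately permissive assumptions for synthesis. TACAS (2023)
3. Anand, A., Nayak, S.P., Raha, R., Sağlam, I., Schmuck, A.-K.: Quantitative strategy templates. arXiv:2504.16528 (2025)
4. Anand, A., Nayak, S.P., Schmuck, A.-K.: Synthesizing permissive winning strategy templates for parity games. CAV (2023). arXiv:2305.14026
5. Bernet, J., Janin, D., Walukiewicz, I.: Permissive strategies: from parity games to safety games. RAIRO Theor. Inf. Appl. 36(3) (2002)
6. Calude, C.S., Jain, S., Khoussainov, B., Li, W., Stephan, F.: Deciding parity games in quasipolynomial time. STOC (2017)
7. Chatterjee, K., Jurdziński, M., Henzinger, T.A.: Simple stochastic parity games. CSL (2003)
8. Comin, C.: Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645 (2026)
9. Daviaud, L., Jurdziński, M., Lazić, R.: A pseudo-quasi-polynomial algorithm for mean-payoff parity games. LICS (2018)
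10. Emerson, E.A., Jutla, C.S.: Tree automata, mu-calculus and determinacy. FOCS (1991)
11. Emerson, E.A., Lei, C.-L.: Modalities for model checking: branching time logic strikes back. Sci. Comput. Program. 8(3) (1987)
12. Fortune, S., Hopcroft, J., Wyllie, J.: The directed subgraph homeomorphism problem. Theor. Comput. Sci. 10 (1980)
13. Gabow, H.N., Maheshwari, S.N., Osterweil, L.J.: On two problems in the generation of program test paths. IEEE Trans. Softw. Eng. 2(3) (1976)
14. Klein, J., Baier, C., Klüppelholz, S.: Compositional construction of most general controllers. Acta Informatica 52 (2015)
15. OpenAI: Strongly polynomial linear programming. Preprint (2026)
16. Phalakarn, K., Pruekprasert, S., Hasuo, I.: Strategy templates for almost-sure and positive winning of stochastic parity games towards permissive and resilient control. arXiv:2409.08607 (2024)
17. Valiant, L.G., Vazirani, V.V.: NP is as easy as detecting unique solutions. Theor. Comput. Sci. 47 (1986)

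## A Permissive Strategy Templates

### A.1 Proof of Lemma 1

We start with an observation.

> (R) Let $F$ be a limit set of allowed edges. Suppose that at each Player 0 vertex visited by $F$, the template is conflict-free and $F$ contains all allowed edges. Then $F$ is admitted.

Indeed, each visited source of a live-group contributes an edge of that group to $F$. For a Player 0 source this follows from conflict-freeness. For a Player 1 source it holds because all its edges are in the group.

Let $\Psi$ be conflict-free or valid. By (R), a play from $W$ satisfies $\Psi$ if it avoids unsafe edges and Player 0 eventually cycles through the allowed edges at each vertex. Consequently, every play $\rho$ from $W$ that satisfies $\Psi$ is consistent with a strategy following $\Psi$. This strategy copies $\rho$ while the history is a prefix of $\rho$, and cycles through the allowed edges otherwise.

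Let $\Psi$ be conflict-free and winning. Then (V2) holds. An admitted limit set inside $W$ is the limit set of a play from $W$ that satisfies $\Psi$, which gives (V3). An edge leaving $W$ belongs to Player 0. If it were not unsafe, taking it first and then cycling would follow $\Psi$ without winning. This gives (V1).

(a) By the above, $\Psi'$ is at least as permissive as $\Psi$ exactly when every play from $W$ that satisfies $\Psi$ also satisfies $\Psi'$. Such plays stay in $W$, and their limit sets are exactly those that $\Psi$ admits inside $W$. Both claims follow.

(b) The plays from $W$ of a winning strategy stay in $W$ and have good limit sets. Conversely, every winning play inside $W$ is consistent with a winning strategy: copy the play, and switch to a positional winning strategy once the history deviates from it. Both claims follow.

(c) We have $\mathrm{Supp}_v(\Psi\wedge\Theta)=\mathrm{Supp}_v(\Psi)\cap\mathrm{Supp}_v(\Theta)$, which proves "if". For "only if", take $X\in\mathrm{Supp}_v(\Psi)$. Let $\Theta$ make $E(v)\setminus X$ co-live and have the live-group $\{e\}$ for each $e\in X$. Its only support at $v$ is $X$, and it constrains no other vertex. So it is compatible with $\Psi$, hence with $\Psi'$, and $X\in\mathrm{Supp}_v(\Psi')$. ∎

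### A.2 Proof of Lemma 2

Start with the allowed edges between vertices of $U$ of priority at most $p$. Suppose the edge set of a nontrivial strongly connected component visits a source $v$ of a live-group but misses that group. Then no admitted limit set in this component visits $v$. Delete $v$ and repeat.

After at most $n$ deletions, the edge set of each nontrivial component is admitted, and every admitted limit set with top at most $p$ lies in one of them. These edge sets form $\mathrm{Max}_p(\Psi)$.

Condition (V3) fails exactly when, for some odd $q$, a member of $\mathrm{Max}_q(\Psi)$ has top $q$. Conditions (V1) and (V2) are checked directly. ∎

### A.3 Proof of Theorem 1

The following lemma is also used for Theorem 2.

**Lemma 4.** *Let $\Psi$ be valid on $U$. One can compute in polynomial time distinct vertices $v_1,\dots,v_t\in U^0$, odd numbers $d\ge r_1\ge\dots\ge r_t$, and live-groups $J_1,\dots,J_t$ of $\Psi$ with $v_i\in\mathit{src}(J_i)$, with the following properties. Let $F$ be a limit set of allowed edges inside $U$, and call the least $i$ such that $F$ visits $v_i$ its* index.

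*(a) If $F$ is bad, then it has an index $i$, and $\mathrm{top}(F)\le r_i$.*

*(b) If $F$ has index $i$ and $\mathrm{top}(F)\le r_i$, then $F\cap J_i=\emptyset$.*

*(c) If $\Psi$ admits $F$ and $F$ visits $v_j$, then $\mathrm{top}(F)>r_j$.*

*Proof.* In step $i$, let $G_i$ be the graph of allowed edges on $U\setminus\{v_1,\dots,v_{i-1}\}$. Stop if $G_i$ has no bad limit set. Otherwise, let $r_i$ be the largest top of a bad limit set in $G_i$. Restrict $G_i$ to priorities at most $r_i$, and let $C_i$ be the edge set of a nontrivial strongly connected component that contains priority $r_i$. Both $r_i$ and $C_i$ are found by component computations.

The set $C_i$ is bad, so it is not admitted. Hence it visits a source $v_i$ of a live-group $J_i$ with $C_i\cap J_i=\emptyset$. The vertex $v_i$ has an outgoing edge in $C_i$, and this edge is not in $J_i$. So $v_i$ belongs to Player 0. The graphs $G_i$ shrink, so the numbers $r_i$ do not increase.

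(a) A bad set $F$ does not survive until the end, so it has an index $i$. It lies in $G_i$, and therefore $\mathrm{top}(F)\le r_i$.

(b) The set $F$ is strongly connected, lies in $G_i$, has no priority above $r_i$, and visits $v_i$. Hence $F\subseteq C_i$.

(c) The set $F$ has an index $i\le j$. Being admitted, it meets $J_i$. By (b), $\mathrm{top}(F)>r_i\ge r_j$. ∎

To prove the theorem, put $L(v_i)=K\cap J_i(v_i)$, and put $L(v)=K(v)$ for all other $v\in U^0$. These sets are nonempty by (V2). Every support of $\Psi$ at $v$ is a subset of $K(v)$ that meets $L(v)$, which is part (a).

Let $\mathcal A$ be a family of limit sets inside $U$ that $\Psi$ admits. Lemma 4(c) and $r_i\le d<\top$ give
$$r_i<\lambda_{\mathcal A}(v_i)\qquad\text{for all }i.\tag{4}$$
Let $F$ be a bad limit set inside $U$ with $F\cap E^0\subseteq K$. By Lemma 4(a), it has an index $i$ with $\mathrm{top}(F)\le r_i<\lambda_{\mathcal A}(v_i)$. By Lemma 4(b), it misses $L(v_i)$. So $F$ violates (1) at $v_i$, and $\Psi[K,L,\lambda_{\mathcal A}]$ satisfies (V3). ∎

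### A.4 Proof of Theorem 2

Write $\lambda=\lambda_{\mathcal A}$. Let $U^*$ be the set of vertices of $V$ from which Player 0 wins $\mathcal G^*$. The theorem follows from two claims.

**Claim 1.** *If $U$ realizes $(\mathcal A,\Theta)$, then $U\subseteq U^*$.*

*Proof.* Let $\Psi$ be a witnessing template. Take $v_i,r_i,K,L$ from Appendix A.3. For each $v\in U^0$, fix a support $X_v$ of $\Psi\wedge\Theta$. Then $X_v\subseteq K(v)\cap N_v$, and $X_v$ meets $L(v)$.

Player 0 plays as follows in $\mathcal G^*$.

- At $(v,q)$, insist exactly when $v=v_i$ and $q\le r_i$ for some $i$. This is legal by (4).
- At $[v,N_v]$, select an edge of $X_v\cap L(v)$.
- At any other $[v,M]$, select an edge of $M\cap K$. For a menu coming from $\Theta$, the set $X_v$ provides one. For a menu coming from $\mathcal A$, its edge lies in $K$ because $\Psi$ admits the members of $\mathcal A$.

A resulting play from $U$ projects to a play of $G$ that stays in $U$ and uses only edges allowed by $\Psi$. Let $F$ be the limit set of this projection.

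Suppose that the largest recurring priority $q^*$ in $\mathcal G^*$ is odd. Then $\mathrm{top}(F)\le q^*$. An announcement $q$ is followed by priority $q$ or $q-1$. As $q$ and $q^*$ are both odd, every recurring announcement satisfies $q\le q^*$.

We show that $F$ visits some $v_j$ with $r_j\ge q^*$. If priority $q^*$ recurs through insisting at a vertex $v_j$, this holds by the first rule. Otherwise $q^*$ recurs at a vertex of $V$, since all other new vertices have even priority. Then $F$ is bad with top $q^*$, and Lemma 4(a) applies.

Hence $F$ has an index $i$, and $r_i\ge q^*\ge\mathrm{top}(F)$. By Lemma 4(b), $F$ misses $L(v_i)$. On the other hand, all recurring announcements at $v_i$ are at most $r_i$. So Player 0 eventually always insists at $v_i$ and selects an edge of $L(v_i)$. This is a contradiction. ◁

**Claim 2.** *If all members of $\mathcal A$ lie inside $U^*$, then $U^*$ realizes $(\mathcal A,\Theta)$. A witnessing template of the stated form can be read off a positional winning strategy.*

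*Proof.* Let $\tau$ be a positional strategy that wins $\mathcal G^*$ from the whole winning region. Every successor of a vertex in $U^*\cap V^1$ lies in $U^*$. At $v\in U^*\cap V^0$, Player 1 can announce $\top+1$ and so force the play to any $[v,M]$. Hence every menu $M$ of $v$ is nonempty, and $\tau$ selects from it an edge $e_{v,M}$ with target in $U^*$.

Let $K$ consist of all these edges, and put $L(v)=\{e_{v,N_v}\}$. Consider $\Psi[K,L,\lambda]$ on $U^*$. The singleton menus put all Player 0 edges of the members of $\mathcal A$ into $K$, so these members are admitted by (3). The edges selected from $N_v$ and from the menus $N_v\cap H$ form a support at $v$ of $\Theta$, and by (2) also of $\Psi[K,L,\lambda]$. So the two templates are compatible on $U^*$.

It remains to prove (V3). Suppose that a bad limit set $F$ inside $U^*$ is admitted. Let $x$ be a vertex of $F$ with priority $q=\mathrm{top}(F)$. Let the play start at $x$, and let Player 1 always announce $q$. At a vertex $v\in V^0$ visited by $F$, there are two cases.

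- If $\tau$ yields, Player 1 can force any edge of $K(v)$, and so any edge of $F(v)$.
- If $\tau$ insists, then $q<\lambda(v)$. By (1), $F$ contains the single edge of $L(v)$, which is the edge played.

So Player 1 can keep the projected play in $F$. Whenever the choice of edge is Player 1's, let it be an edge of $F$ that decreases the distance to $x$ in $F$, or any edge of $F$ at $x$ itself. Then either $\tau$ insists infinitely often, or $x$ is visited infinitely often. In both cases priority $q$ recurs, and no larger priority occurs. So $\tau$ loses from $x\in U^*$, a contradiction. ◁

If some member of $\mathcal A$ does not lie inside $U^*$, then by Claim 1 no set realizes $(\mathcal A,\Theta)$. Otherwise $U^*$ is the largest such set. The game $\mathcal G^*$ has polynomial size and priorities at most $\top\le d+2$. For $\Theta=\emptyset$, it has $O(nd+m)$ vertices. ∎

### A.5 Proof of Lemma 3

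Consider a call of [4, Algorithm 3] on a subgame $X$ with largest priority $p$. It removes the attractor $A$ of the priority-$p$ vertices, for the player whom $p$ favours. A first recursive call on $X\setminus A$ then gives regions $W_0'$ and $W_1'$. There are four cases.

1. If $p$ is odd and $W_0'=\emptyset$, it returns the empty template.
2. If $p$ is odd and $W_0'\ne\emptyset$, it keeps the template of the first call and adds constraints computed from $W_0'$. It also adds the template of a call on $X$ minus the Player 0 attractor of $W_0'$.
3. If $p$ is even and $W_1'=\emptyset$, it keeps the template of the first call and adds live-groups for reaching priority $p$.
4. If $p$ is even and $W_1'\ne\emptyset$, it discards the template of the first call. It returns the template of a call on $X$ minus the Player 1 attractor of $W_1'$.

If Player 0 wins nowhere in $X$, only cases 1 and 4 arise, and by induction the returned template is empty.

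Now obtain all winning regions from the solver. Skip every call whose template is discarded, and every call on a subgame where Player 0 wins nowhere. This does not change the output.

Each remaining call has a smaller subgame than its parent, so the recursion tree has depth at most $n$. The winning regions of the children of a call are nonempty, pairwise disjoint, and contained in the winning region of that call. So the tree has at most $n$ leaves, and hence $O(n^2)$ nodes. Each node needs $O(1)$ solver calls and polynomial time. ∎

### A.6 Proof of Theorem 3

After line 1, the template $\Psi_Z$ witnesses that $W$ realizes $(\mathcal A,\emptyset)$. Line 2 preserves this property. Since every realizing set lies in $W$, Theorem 2 implements the test in line 2 and yields a valid template in line 3.

Line 4 preserves validity. So the output $\Psi=\Psi[K,L,\lambda]$ is winning, and being graded, it is conflict-free and has at most $|V^0|$ live-groups. We have $\lambda=\lambda_{\mathcal A}$, so by (3), $\Psi$ admits every limit set covered by the final list $\mathcal A$. The complexity follows from Lemmas 2 and 3 and Theorem 2.

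*Part (i).* A limit set inside $W$ with top $p$ that $\Psi_Z$ admits lies in a member of $\mathrm{Max}_p(\Psi_Z)$. It is therefore covered by $\mathcal A$, and Lemma 1(a) applies.

*Part (iii), losslessness.* Let $\Psi'$ be valid and at least as permissive as $\Psi$. By Lemma 1(a), it is lossless wherever $\Psi$ is, and it admits all members of $\mathcal A$.

Suppose $\Psi'$ is lossless at $u$. If $C_u=\emptyset$, then so is every template. Otherwise $\Psi'$ admits $C_u$ as well as the list held when $u$ was examined in line 2. So $C_u$ was added to $\mathcal A$, and $\Psi$ is lossless at $u$ by (3).

*Part (iii), adaptability.* Suppose in addition that $\Psi'$ is at least as adaptable as $\Psi$. Theorem 1 gives a valid template $\Psi[K',L',\lambda]$ such that, by (2) and Lemma 1(c), for all $v\in W^0$,
$$B_v(K,L)\subseteq\mathrm{Supp}_v(\Psi)\subseteq\mathrm{Supp}_v(\Psi')\subseteq B_v(K',L').\tag{5}$$
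The family $B_v(K,L)$ contains $K(v)$ and the singleton $\{e\}$ for each $e\in L(v)$. Hence $K\subseteq K'$ and $L\subseteq L'$.

By (1), shrinking the two edge sets of a graded template can only shrink its family of admitted limit sets. So every graded template with thresholds $\lambda$ whose edge sets are contained in $K'$ and $L'$ is valid. It follows that line 4 added every edge of $L'$ to $L$ and every edge of $K'$ to $K$, unless it was already present. Thus $K=K'$ and $L=L'$, and equality holds throughout (5). So $\Psi'$ is not strictly more adaptable than $\Psi$.

*Part (ii).* A maximally permissive valid template is at least as permissive as $\Psi$. By Lemma 1(b), it is lossless at all vertices of $W$ of even priority. By part (iii), so is $\Psi$. Every good limit set visits a vertex whose priority is its top, so $\Psi$ admits all good limit sets inside $W$. By Lemma 1(b), $\Psi$ is maximally permissive.

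Finally, consider a Büchi game, with priorities 1 and 2. Let $K$ contain all Player 0 edges inside $W$, let $L$ consist of the edges of a positional winning strategy on $W$, and let $\lambda\equiv2$. By (1), every good limit set inside $W$ is admitted.

An admitted bad limit set would visit only priority 1 and contain the $L$-edge of each Player 0 vertex it visits. It would then contain a losing play consistent with the winning strategy, which is impossible. So $\Psi[K,L,\lambda]$ is valid and maximally permissive. ∎

## B Limits of Permissiveness

We prove Theorem 4.

**Hardness.** Let $\varphi$ be a CNF formula with $k\ge1$ nonempty clauses. Two occurrences of literals *clash* if one is the negation of the other. We build a co-Büchi game.

For each clause $i\in\mathbb Z_k$ there is a Player 1 vertex $c_i$. For each occurrence $x$ in clause $i$ there are a Player 0 vertex $u_x$ and Player 1 vertices $w_x$ and $z_x$, with edges
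$$c_i\to u_x,\qquad u_x\to u_x,\qquad u_x\to w_x,\qquad w_x\to c_{i+1},\qquad z_x\to u_x.$$
There is also an edge $w_x\to z_y$ whenever $x$ and $y$ clash. The vertices $z_x$ have priority 1, and all others have priority 0. Player 0 wins everywhere by taking the self-loops.

Call a limit set *long* if it is not a single self-loop. For a limit set $F$, put $T(F)=\{x\mid(u_x,w_x)\in F\}$. For a set $T$ of occurrences, let $\Psi_T$ make the edges $(u_x,w_x)$ with $x\notin T$ co-live and impose nothing else.

**Claim 3.** *If $T$ contains no clashing pair, then $\Psi_T$ is valid.*

*Proof.* A bad limit set $F$ contains edges $(w_x,z_y)$ and $(z_y,u_y)$ for some clashing $x,y$. The only edge entering $w_x$ is $(u_x,w_x)$, and the only edge from $u_y$ to another vertex is $(u_y,w_y)$. So $x,y\in T(F)$. One of them is not in $T$, and $F$ is not admitted. ◁

**Claim 4.** *If a valid template admits a long limit set $F$, then $T(F)$ meets every clause and contains no clashing pair.*

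*Proof.* The set $F$ is good, so it avoids all vertices $z_x$. Being long, it runs through all the $c_i$ in cyclic order, and $T(F)$ meets every clause.

Suppose $x,y\in T(F)$ clash. Then $F'=F\cup\{(w_x,z_y),(z_y,u_y)\}$ is a bad limit set. Its new edges belong to Player 1 and are allowed. A live-group with a source visited by $F$ meets $F$. A live-group with source $z_y$ contains $(z_y,u_y)$. So $F'$ is admitted, contradicting (V3). ◁

If $\varphi$ is unsatisfiable, then by Claim 4 no valid template admits a long limit set.

If $\varphi$ is satisfiable, let $T$ be the set of true occurrences under a satisfying assignment. The template $\Psi_T$ is valid and has no unsafe edges. It admits all self-loops and a cycle through all the $c_i$. By Lemma 1(a), it is strictly more permissive than any valid template that admits no long limit set.

Hence an optimal template admits a long limit set exactly when $\varphi$ is satisfiable. Lemma 2 tests this in polynomial time, which proves NP-hardness.

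**The promise version.** Suppose $\varphi$ has at most one satisfying assignment. Let $T$ be its set of true occurrences, or $T=\emptyset$ if there is no such assignment.

If a valid template admits a long limit set $F$, then by Claim 4 the literals of $T(F)$ extend to a satisfying assignment. So $T(F)\subseteq T$, and $\Psi_T$ admits $F$. By Lemma 1(a), $\Psi_T$ is at least as permissive as every valid template.

A polynomial-time algorithm for such games would therefore decide satisfiability for formulas with at most one satisfying assignment. This implies NP = RP [17].

**Upper bound.** Assume P = NP, and start with the empty list $\mathcal A$. As long as possible, add to $\mathcal A$ a good limit set $F$ that $\mathcal A$ does not cover and for which $W$ realizes $(\mathcal A\cup\{F\},\emptyset)$. Finding $F$ is an NP search problem: guess $F$ together with a positional strategy that wins $\mathcal G^*$ from $W$.

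In each round, some edge enters a member of $\mathcal A$ for the first time, or the least top of a member containing it decreases. So there are at most $m(d+1)$ rounds.

Let $\Psi$ be the template of Theorem 2 for the final list, and let $\Psi'$ be valid and at least as permissive. Then $\Psi'$ admits all members of $\mathcal A$. Since the loop has stopped, $\mathcal A$ covers every limit set that $\Psi'$ admits inside $W$. By (3) and Lemma 1(a), $\Psi$ is at least as permissive as $\Psi'$. So $\Psi$ is optimal. ∎

## C Applications of Graded Templates

### C.1 Proof of Corollary 1

Apply Theorem 2 to the objective $\Phi_{k+1}$, the empty list and $\Theta$. Let $U^*$ and $\Psi$ be the result, and put $U=U^*\cap U_0$.

Every edge leaving $U$ is unsafe in $\Psi$ or in $\Theta$, and the two templates are compatible on $U$. A limit set inside $U$ that both admit is good for all $k+1$ objectives. So $\Theta\wedge\Psi$ is valid on $U$ for all of them.

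Conversely, let $\Theta\wedge\Psi'$ be valid for $\Phi_{k+1}$ on some $U'\subseteq U_0$. This template is compatible with $\Theta$ on $U'$, so $U'$ realizes $(\emptyset,\Theta)$. Hence $U'\subseteq U$. ∎

### C.2 Proof of Proposition 1

It is NP-complete to decide whether a digraph $\Gamma$ has a simple cycle through two given vertices $s_1\neq s_2$ [12]. We may assume that every vertex of $\Gamma$ has a successor.

For each vertex $v$ of $\Gamma$, create a Player 0 vertex $v$ and a Player 1 vertex $v'$ with the single edge $v'\to v$. For each edge $e=(v,w)$ of $\Gamma$, create a Player 1 vertex $x_e$ and edges $v\to x_e$, $x_e\to v$ and $x_e\to w'$. In objective $i\in\{1,2\}$, the vertex $s_i'$ has priority 2, the other primed vertices have priority 1, and all remaining vertices have priority 0.

Let $\gamma$ be a simple cycle through $s_1$ and $s_2$. Let $U$ consist of the vertices $v,v',x_e$ for $v$ and $e$ on $\gamma$, and declare all edges leaving $U$ unsafe. A limit set inside $U$ either visits no primed vertex or runs around all of $\gamma$. In both cases it is good for both objectives, so this template is valid for both on $U$.

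Conversely, let $\Psi$ be valid for both objectives on $U\neq\emptyset$. By (V1), $U$ contains a Player 0 vertex. By (V1) and (V2), each Player 0 vertex $v\in U$ has an allowed edge to some $x_{(v,w)}$, and then $w\in U$. Following such edges yields a simple cycle $\gamma$ of $\Gamma$.

Let $F$ consist of the game edges along $\gamma$, together with $(v,x_f)$ and $(x_f,v)$ for every allowed edge $(v,x_f)$ with $v$ on $\gamma$. This is a limit set inside $U$, and it is admitted by (R). It visits a primed vertex and is good for both objectives, so it visits $s_1'$ and $s_2'$. Hence $\gamma$ passes through $s_1$ and $s_2$. ∎

### C.3 Proof of Corollary 2

Apply Theorem 1 to $\Psi_0$ with $\mathcal A=\emptyset$, so that $\lambda\equiv\top$. Then run line 4 of Algorithm 1, and let $\Psi$ be the result. Line 4 only enlarges $K$ and $L$. So by Theorem 1(a), (2) and Lemma 1(c), $\Psi$ is at least as adaptable as $\Psi_0$.

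The adaptability argument of Appendix A.6 uses the permissiveness of $\Psi'$ only to show that $\Psi'$ admits the members of $\mathcal A$. Here $\mathcal A$ is empty, so the argument applies to every valid template $\Psi'$. ∎
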